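# Autoregressive Spectral Estimation with Nearly Linear Order, an M-decomposition Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how fast the order $p$ of a fitted autoregression may grow with the sample size $n$ when the fit is used to estimate a spectral density. Berk (1974) proved asymptotic normality under $p^3/n\to0$, and, to our knowledge, later pointwise and uniform theory has stayed below $p=\sqrt n$. We show that no polynomial restriction is needed. The least squares and Yule–Walker estimators are uniformly consistent when $p\log p=o(n)$, and this condition is sharp already for Gaussian white noise. Berk's normal limit holds when $p\log^2p=o(n)$, while $p=o(n)$ is necessary. The results cover vector nonlinear time series with four moments, including all of Berk's linear processes. They follow from a uniform Bahadur representation, which we prove by combining an M-decomposition of the series with a differential equation for the fitted polynomial inside the unit disc.

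*Keywords:* autoregressive sieve, Bahadur representation, Berk's condition, long-run variance, block Toeplitz matrices

## 1 Introduction

Given observations $X_1,\dots,X_n$ from a centered stationary series in $\mathbb R^d$, with $d$ fixed, a basic task is to estimate the spectral density
$$f(\lambda)=\sum_{k\in\mathbb Z}\gamma_ke^{ik\lambda},\qquad \gamma_k=\mathbb E(X_0X_k^\top).$$
We omit the factor $1/2\pi$, so $f(0)$ is the long-run covariance matrix. A standard method (Akaike, 1969; Parzen, 1974) is to fit a long autoregression. Let $\hat A_0=I,\hat A_1,\dots,\hat A_p$ minimize the trace of
$$\frac1n\sum_{t\in\mathcal T}\Big(\sum_{j=0}^pA_j^\top X_{t-j}\Big)\Big(\sum_{j=0}^pA_j^\top X_{t-j}\Big)^\top\quad\text{subject to }A_0=I,\tag{1.1}$$
and let $\hat\Sigma$ be the value of (1.1) at the minimizer. The *least squares* fit uses $\mathcal T=\{p+1,\dots,n\}$. The *Yule–Walker* fit uses $\mathcal T=\{1,\dots,n+p\}$, with unobserved values set to zero. In either case the estimator is
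$$\hat f(\lambda)=\big\{\hat A(\lambda)\hat\Sigma^{-1}\hat A(\lambda)^*\big\}^{-1},\qquad \hat A(\lambda)=\sum_{j=0}^p\hat A_je^{ij\lambda}.\tag{1.2}$$

Berk (1974) showed that, when $p^3/n\to0$, the least squares estimator has the same limit law as the truncated periodogram with $p$ lags. The truncated periodogram itself needs only $p/n\to0$. We ask how much of this gap is real.

### 1.1 Overview of results and new ideas

Our first result identifies the threshold for uniform consistency as
$$p\log p=o(n).\tag{1.3}$$
Under (1.3), both estimators have uniform stochastic error $O_p(\sqrt{p\log p/n})$. For Gaussian white noise, the Yule–Walker estimator is uniformly consistent if and only if (1.3) holds. For neither estimator can (1.3) be relaxed to $p\log p\le cn$, however small $c>0$ is.

Our second result replaces $p^3/n\to0$ in Berk's limit theorem by $p\log^2p/n\to0$. As $p/n\to0$ is necessary, this settles the question for all orders $p\asymp n^a$. We do not decide whether the factor $\log^2p$ can be removed.

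The probabilistic part of the proof uses the idea with which Luo and Zhou (2026) obtained a uniform Bahadur representation for sieve M-regression. They approximate the data by an $m$-dependent series and split time into residue classes, where maximal inequalities for independent data apply. We apply this M-decomposition to quadratic forms. We also sum over all $m$ instead of fixing $m\asymp\log n$, since any extra logarithm would spoil (1.3).

The deterministic part must avoid Euclidean bounds on the coefficients. Those bound the second-order term of $\hat A(\lambda)$ by $p^{3/2}/n$, which is negligible against $\sqrt{p/n}$ only when $p=o(\sqrt n)$. Instead we follow the fitted polynomial along a radius of the unit disc. There it solves a linear differential equation whose coefficient is built from quadratic forms in an inverse Toeplitz matrix. Each of the roughly $\log p$ dyadic scales on the radius contributes a second-order error of about $p/n$, which explains (1.3).

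### 1.2 Overview of earlier work

Berk (1974) treated scalar linear processes with i.i.d. innovations and four moments. Lewis and Reinsel (1985) studied vector series, with $p^2/n\to0$ for consistency of the coefficients and $p^3/n\to0$ for normality. Shibata (1981) analyzed integrated squared error for $p=o(\sqrt n)$. The coefficient bounds of Hannan and Kavalieris (1986) give uniform consistency for $p=o(\sqrt{n/\log n})$. Wang and Politis (2021) extended Berk's consistency theorem to nonlinear series. Estimators that are linear in the sample autocovariances are understood for much larger $p$; see Liu and Wu (2010) and Xiao and Wu (2012), who also use $m$-dependent approximation.

The fitted polynomial is a reversed orthogonal polynomial on the circle. Uniform bounds for such polynomials go back to Bernstein and Szegő (Szegő, 1975) and to Baxter (1962). Uniform control of the weight alone is not enough, since a positive continuous weight can have unbounded orthonormal polynomials (Ambroladze, 1992). Bessonov and Denisov (2021) also study boundary behavior through quantities inside the disc. Our algebra starts from the block Christoffel–Darboux identity (Gohberg and Heinig, 1974). Writing a nearly Toeplitz matrix as a Schur complement is a familiar device in displacement theory (Kailath and Sayed, 1995).

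Section 2 fixes notation and the model. Section 3 gives the maximal inequality, the Bahadur representation and the normal limit. Section 4 determines the admissible orders. The assumptions are listed in Section 5, and all proofs are in the supplement.

## 2 Preliminaries

We write $|\cdot|$ for the Euclidean or operator norm and $\|\cdot\|_q$ for the $L^q$ norm of a random vector. For a sequence $c$ of numbers or matrices, $|c|_q$ is the $\ell^q$ norm of $(|c_k|)$. For a matrix function $h(\lambda)=\sum_kh_ke^{ik\lambda}$, put
$$\|h\|_\infty=\sup_\lambda|h(\lambda)|,\qquad T_N(h)=(h_{j-k})_{0\le j,k<N},$$
and let $\int h$ be its average over a period. A block column $(a_j)$ is identified with the polynomial $a(\lambda)=\sum_ja_je^{ij\lambda}$. Constants in $\lesssim$ depend only on the law of the series. Throughout, $p<n$, $p\to\infty$, and
$$\ell=\lceil\log p\rceil,\qquad\varepsilon=\sqrt{p\ell/n}.$$

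Let $U=(U_j)_{j=0}^p$ be the first block column of $T_{p+1}(f)^{-1}$. The population autoregression of order $p$ has coefficients $A_{p,j}=U_jU_0^{-1}$, error covariance $U_0^{-1}$ and spectral density
$$f_p(\lambda)=\{U(\lambda)U_0^{-1}U(\lambda)^*\}^{-1}.\tag{2.1}$$
The estimator $\hat f$ is given by (2.1) with $U$ replaced by $\hat U$, the first block column of the inverse Gram matrix of (1.1). Dividing by $n-p$ in (1.1), as Berk does, multiplies $\hat f$ by $1+O(p/n)$ and affects none of the results.

Let $\hat\gamma_k=n^{-1}\sum_{1\le t,t+k\le n}X_tX_{t+k}^\top$, and define the stochastic error of the truncated periodogram by
$$g(\lambda)=\sum_{|k|\le p}g_ke^{ik\lambda},\qquad g_k=\hat\gamma_k-\gamma_k .$$

### 2.1 Time series models

Let $\zeta_t$, $t\in\mathbb Z$, be i.i.d. We consider linear filters of a nonlinear causal series,
$$X_t=\sum_{j\ge0}B_jW_{t-j},\qquad W_t=\mathbf H(\dots,\zeta_{t-1},\zeta_t).\tag{2.2}$$
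Following Wu (2005), put $\delta(k)=\|W_t-W_{t,k}\|_4$, where $W_{t,k}$ is obtained from $W_t$ by replacing $\zeta_{t-k}$ with an independent copy. The conditions on (2.2) are (A1) and (A2) in Section 5.

## 3 The Simultaneous Behavior of Autoregressive Spectral Estimators

We first control many linear combinations of sample autocovariances at once. We then show that $\hat f-f_p$ is uniformly close to $g$, and read off the limit law.

### 3.1 Maximal inequality under dependence

**Theorem 3.1.** *Assume (A1). Let $r\ge1$, and let $\mathcal C$ be a set of at most $e^r$ complex sequences $(c_k)_{|k|\le p}$ with $|c|_\infty\le u$, $|c|_2\le v$ and $|c|_1\le w$. Then*
$$\mathbb E\max_{c\in\mathcal C}\Big|\sum_kc_kg_k\Big|\lesssim v\sqrt{\frac rn}+\frac{wr}n+u\Big(\frac{r^2}{\sqrt n}+\frac pn\Big),\tag{3.1}$$
$$\max_{c\in\mathcal C}\mathbb E\Big|\sum_kc_kg_k\Big|\lesssim\frac v{\sqrt n}+\frac{up}n,\tag{3.2}$$
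$$\mathbb E\max_{c\in\mathcal C}\Big|\sum_kc_kX_k\Big|\lesssim v\sqrt r+urp^{1/4}.\tag{3.3}$$

The first two terms of (3.1) are those one obtains for Gaussian white noise. Dependence costs only a constant factor.

### 3.2 Bahadur representation

Let $\varpi_p\to0$ be the deterministic sequence defined in (5.2).

**Proposition 3.2.** *Assume (A1), (A2) and $p\log p=o(n)$. Both estimators are well defined with probability tending to one, and*
$$\|\hat f-f_p\|_\infty=O_p(\varepsilon),\tag{3.4}$$
$$\|\hat f-f_p-g\|_\infty=O_p\big(\varepsilon^2+\varpi_p\varepsilon+\ell^2/\sqrt n\big)=o_p(\varepsilon).\tag{3.5}$$
*At each fixed frequency,*
$$|\hat f(\lambda)-f_p(\lambda)-g(\lambda)|=O_p\big(\varepsilon^2+\varpi_p\sqrt{p/n}\big).\tag{3.6}$$

Thus the autoregressive estimator and the truncated periodogram have the same first-order error in the uniform norm, throughout the range (1.3).

### 3.3 Gaussian approximation

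**Theorem 3.3.** *Assume (A1), (A2) and $p\log^2p=o(n)$. For both estimators and every $\lambda\in[0,\pi]$,*
$$\sqrt{n/p}\,\{\hat f(\lambda)-f_p(\lambda)-g(\lambda)\}\to0\quad\text{in probability.}$$
*For every $b\in\mathbb R^d\setminus\{0\}$,*
$$\sqrt{\frac np}\;\frac{b^\top\{\hat f(\lambda)-f_p(\lambda)\}b}{b^\top f(\lambda)b}\ \Rightarrow\ \begin{cases}N(0,2),&0<\lambda<\pi,\\ N(0,4),&\lambda\in\{0,\pi\}.\end{cases}\tag{3.7}$$

For $d=1$ this is Berk's limit law. Since $b^\top\hat f(\lambda)b\ge0$, the left side of (3.7) is bounded below along any subsequence on which $n/p$ is bounded. Hence $p=o(n)$ is necessary.

## 4 The Range of Admissible Orders

### 4.1 Inference for the true spectral density

Let $A_{\infty,0}=I,A_{\infty,1},\dots$ be the coefficients of the prediction error filter based on the infinite past. The next statement is a form of Baxter's inequality.

**Proposition 4.1.** *Under (A1) and (A2), for large $p$,*
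$$\|f_p-f\|_\infty\lesssim t_p:=\sum_{k>p}|A_{\infty,k}|\lesssim\varpi_p .$$
*In particular, $f_p$ may be replaced by $f$ in Theorem 3.3 when $t_p\sqrt{n/p}\to0$.*

Suppose that $t_p\asymp p^{-\alpha}$. Berk's conditions $p^3/n\to0$ and $\sqrt n\,t_p\to0$ are compatible only for $\alpha>3/2$. Ours are compatible for every $\alpha>0$. Also for every $\alpha>0$, the order $p\asymp(n/\log n)^{1/(2\alpha+1)}$ gives
$$\|\hat f-f\|_\infty=O_p\{(\log n/n)^{\alpha/(2\alpha+1)}\}.$$

### 4.2 The threshold for uniform consistency

**Theorem 4.2.** *Under (A1), (A2) and $p\log p=o(n)$, both estimators satisfy $\|\hat f-f\|_\infty\to0$ in probability.*

*Conversely, let $X_t$ be i.i.d. $N(0,1)$. There are absolute constants $c_1,c_2>0$ with the following properties.*

*(i) For every sequence $p\to\infty$, the Yule–Walker estimator satisfies*
$$\mathrm P\{\|\hat f-f\|_\infty\ge c_1\min(\varepsilon,1)\}\to1 .$$

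*(ii) If $\varepsilon\le c_2$, the least squares estimator satisfies*
$$\liminf\mathrm P\{\|\hat f-f\|_\infty\ge c_1\varepsilon\}\ge1/2 .$$

So the rate (3.4) is exact, and both estimators are inconsistent in the uniform norm when $p\log p/n$ tends to a small positive constant.

### 4.3 Order selection

**Corollary 4.3.** *Assume (A1), (A2) and $p\log p=o(n)$. Let $\hat p\le p$ be any data-dependent order with $\hat p\to\infty$ in probability. Then both estimators of order $\hat p$ are uniformly consistent.*

## 5 Definitions and assumptions

- **(A1)** The series has the form (2.2), with $\mathbb EW_0=0$, $\|W_0\|_4<\infty$, $\sum_j|B_j|<\infty$ and $\sum_kk^2\delta(k)<\infty$.
- **(A2)** There is $c_0\in(0,1]$ such that $f(\lambda)\succeq c_0I$ for all $\lambda$.

For i.i.d. $W_t$ we have $\delta(k)=0$ for $k\ge1$, so Berk's processes are included. So is every nonlinear causal series with four moments, geometrically decaying $\delta(k)$ and a positive definite spectral density.

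We show below that these assumptions give a summable sequence $(\tau_k)_{k\ge0}$ with
$$|\gamma_k|\le\tau_{|k|},\qquad\big|\{T_N(f)^{-1}\}_{jk}\big|\le\tau_{|j-k|}\quad\text{for all }N,j,k.\tag{5.1}$$
We define
$$\varpi_p=\sum_{k\ge0}\tau_k\min\big\{1,\sqrt{(k+1)/p}\big\}.\tag{5.2}$$
Then $\varpi_p\gtrsim p^{-1/2}$, and $\varpi_p\to0$ by dominated convergence.

---

## SUPPLEMENTARY MATERIAL

## A Proofs

The four results quoted from the literature are stated in Section A.6.

### A.1 Proof of Theorem 3.1

**M-decomposition.** For $m\ge1$ put
$$W_t^{(m)}=\mathbb E(W_t\mid\zeta_{t-m+1},\dots,\zeta_t)-\mathbb E(W_t\mid\zeta_{t-m+2},\dots,\zeta_t),$$
where the second term is zero for $m=1$. Jensen's inequality gives $\|W^{(m)}_t\|_4\le\delta(m-1)$, and $W_t=\sum_mW_t^{(m)}$ in $L^4$.

Call each coordinate $Y_t$ of $B_jW_{t-j}^{(m)}$ a *component*. It is stationary and centered, and it depends on $m(Y)=m$ consecutive innovations. Every coordinate of $X_t$ is a sum of components, and
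$$\sum_Ym(Y)^2\|Y_0\|_4<\infty.\tag{A.1}$$
Two components $Y,Y'$ are uncorrelated at all but $m(Y)+m(Y')$ lags, so $\sum_k|\gamma_k|<\infty$. Since $\mathbb Eg_k=-|k|\gamma_k/n$, the means contribute $O(up/n)$ to (3.1) and (3.2).

A component is i.i.d. along each residue class modulo $m(Y)$. Applying Lemma A.3 to each class and summing with (A.1) proves (3.3).

**Residue classes for quadratic forms.** Take components $Y,Y'$, scaled to have unit $L^4$ norm, and let $m=\max\{m(Y),m(Y')\}$. We must bound
$$\sum_{s,t=1}^nc_{t-s}(Y_sY'_t-\mathbb EY_sY'_t).$$
Split $s$ and $t$ into residue classes modulo $4m$. For each of the $16m^2$ pairs of classes, choose representatives $s_0,t_0$ so that the innovation windows of $Y_{s_0}$ and $Y'_{t_0}$ end at most $2m$ apart. Both windows then lie in an interval of $3m$ integers. Hence the pairs
$$(\xi_i,\eta_i)=(Y_{s_0+4mi},\,Y'_{t_0+4mi}),\qquad i\in\mathbb Z,$$
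are i.i.d.

This pair of classes contributes $\sum_{i,j}a_{ij}(\xi_i\eta_j-\mathbb E\xi_i\eta_j)$, where $a_{ij}=c_{t_0-s_0+4m(j-i)}$ and each index takes at most $n$ values. The matrix $(a_{ij})$ and all its submatrices have entries bounded by $u$, row and column norms at most $v$, Frobenius norm at most $v\sqrt n$, and operator norm at most $w$.

The variance of the contribution is $O(v^2n)$. Dividing by $n$ and summing over classes and components with (A.1) gives (3.2).

For (3.1), it suffices in the same way to bound the expected maximum of the contribution by a constant times
$$v\sqrt{rn}+wr+ur^2\sqrt n.\tag{A.2}$$
We may assume $v\le\sqrt{uw}$. The coefficient $a_{ii}$ does not depend on $i$, so the diagonal contributes at most $u\sqrt n$.

The off-diagonal sum equals four times the average, over all subsets $J$ of the indices, of $\sum_{i\in J,j\notin J}a_{ij}\xi_i\eta_j$. Fix $J$. The two families in this sum are independent.

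Let $\bar\xi_i$ be the centered version of $\xi_i\mathbf 1\{|\xi_i|\le n^{1/4}\}$, and define $\bar\eta_j$ likewise. Then $\mathbb E|\xi_i-\bar\xi_i|\le2n^{-3/4}$. By independence and Lemma A.3, replacing $\xi$ by $\bar\xi$ costs at most
$$\sum_i\mathbb E|\xi_i-\bar\xi_i|\;\mathbb E\max_c\Big|\sum_ja_{ij}\eta_j\Big|\lesssim n^{1/4}\big(v\sqrt r+urn^{1/4}\big),$$
which is within (A.2). The same bound applies when we then replace $\eta$ by $\bar\eta$.

For the truncated sum, Lemma A.4 with exponent $2r$ bounds the expected maximum by a constant times
$$v\sqrt{rn}+wr+vr^{3/2}n^{1/4}+ur^2\sqrt n .$$
The third term is at most the geometric mean of the second and fourth. This proves (A.2). ∎

### A.2 Proof of (5.1) and Proposition 4.1

Consider the block diagonal matrix $I\oplus T_1(f)\oplus T_2(f)\oplus\cdots$ on $\ell^2(\mathbb Z)$, with $I$ acting on the negative indices. It is invertible by (A2), and $\sum_k|\gamma_k|<\infty$. Lemma A.5 therefore gives (5.1).

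It follows that $|A_{p,k}|\lesssim\tau_k$. Every subsequence of $(A_p)$ thus has an $\ell^1$ limit point. Such a limit solves $\sum_{k\ge0}\gamma_{j-k}A_k=0$ for all $j\ge1$, so it equals $A_\infty$. Hence $|A_{\infty,k}|\lesssim\tau_k$ and $t_p\lesssim\varpi_p$.

Subtracting the two sets of normal equations gives
$$\sum_{k=1}^p\gamma_{j-k}(A_{p,k}-A_{\infty,k})=\sum_{k>p}\gamma_{j-k}A_{\infty,k},\qquad1\le j\le p.$$
By (5.1), $|A_p-A_\infty|_1\lesssim t_p$. The error covariances $\Sigma_p$ and $\Sigma_\infty$ then differ by $O(t_p)$, and both are $\succeq c_0I$.

The prediction errors from the infinite past are uncorrelated, so $A_\infty^*fA_\infty=\Sigma_\infty$. Equivalently, $f^{-1}=A_\infty\Sigma_\infty^{-1}A_\infty^*$. Thus $\|f_p^{-1}-f^{-1}\|_\infty\lesssim t_p$, and the proposition follows. In particular, $f_p$ and $f_p^{-1}$ are uniformly bounded for large $p$. ∎

### A.3 Bahadur representation

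**A common Toeplitz form.** For the Yule–Walker fit, the Gram matrix is $T_{p+1}(f+g)$. For least squares, let $y$ be the $2\times d$ matrix function with rows
$$y^{(1)}(\lambda)=\frac1{\sqrt n}\sum_{k=1}^pX_k^\top e^{ik\lambda},\qquad y^{(2)}(\lambda)=\frac1{\sqrt n}\sum_{k=-p}^{-1}X_{n+1+k}^\top e^{ik\lambda}.$$
The rows of $T_{p+1}(y)$ are $n^{-1/2}(X_t^\top,\dots,X_{t-p}^\top)$ for $0\le t\le p$ and $n+1\le t\le n+p+1$, with unobserved values set to zero. So the least squares Gram matrix is
$$T_{p+1}(f+g)-T_{p+1}(y)^*T_{p+1}(y).$$
This is a Schur complement in $T_{p+1}(F+G)$, where
$$F=\begin{pmatrix}f&0\\0&I_2\end{pmatrix},\qquad G=\begin{pmatrix}g&y^*\\y&0\end{pmatrix}.$$
Taking $y=0$ covers the Yule–Walker fit. In both cases, $\hat U(\lambda)$ is the upper left $d\times d$ corner of the polynomial given by the first block column of $T_{p+1}(F+G)^{-1}$.

**The size of the perturbation.** Put $q=2p+1$ and define the window norm
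$$\|G\|_{\mathrm w}=\sup_\theta\Big(\sum_{j=0}^{\ell-1}|G(\theta+2\pi j/q)|^2\Big)^{1/2}.$$
For every arc $J$ of length at most $2\pi\ell/q$,
$$\|G\|_\infty\le\|G\|_{\mathrm w},\qquad\int\mathbf 1_J|G|^2\le\|G\|_{\mathrm w}^2/q.\tag{A.3}$$
For a frequency $\lambda$ and a radius $0\le\rho\le\rho_*:=1-1/p$, define the block rows
$$e_+=(\rho^je^{ij\lambda}I)_{j=0}^{p-1},\qquad e_-=(\rho^{p-1-j}e^{ij\lambda}I)_{j=0}^{p-1}.$$
Let $\mathcal E=\{e_+,e_-,(1-\rho)e_+',(1-\rho)e_-'\}$, where primes denote derivatives in $\rho$. With $S=T_p(F)^{-1}$, set
$$Z=\|G\|_{\mathrm w}+\sup_\lambda\int_0^{\rho_*}\max_{x,\tilde x\in\mathcal E}|xS\,T_p(G)\,S\tilde x^*|\,d\rho .$$

**Lemma A.1.** *If $\varepsilon\le1$, then $\mathbb EZ\lesssim\varepsilon$.*

*Proof.* Let $h$ be a scalar entry of $G$. Note that $(\ell^2+\ell p^{1/4})/\sqrt n+p/n\lesssim\varepsilon/\ell$. For $r\asymp\ell$, (3.1) and (3.3) therefore give
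$$\mathbb E\max_{c\in\mathcal C}\Big|\sum_kc_kh_k\Big|\lesssim\varepsilon\Big(\frac v{\sqrt p}+\frac wp+\frac u\ell\Big).\tag{A.4}$$
By Bernstein's inequality for derivatives, the supremum of a trigonometric polynomial of degree $O(p)$ is at most twice its maximum on a suitable fixed grid of $O(p)$ points.

We have $\|h\|_{\mathrm w}=\sup|\sum_kc_kh_k|$ over the sequences
$$c_k=\sum_{j=0}^{\ell-1}z_je^{ik(\theta+2\pi j/q)},\qquad z\in\mathbb C^\ell,\quad|z|=1 .$$
At the cost of a factor $4$, restrict $\theta$ to a grid and $z$ to a $1/2$-net with at most $25^\ell$ points. Orthogonality gives $|c|_2=\sqrt q$. Also $|c|_1\le q$ and $|c|_\infty\le\sqrt\ell$. By (A.4), $\mathbb E\|G\|_{\mathrm w}\lesssim\varepsilon$.

Now fix $\rho$ and put $\mu=1/(1-\rho)\in[1,p]$. Each $x\in\mathcal E$ has $|x|_\infty\le1$ and $|x|_1\le\mu$. By (5.1), $|xS|_1\lesssim\mu$ and $|xS|_2\lesssim\sqrt\mu$.

Each entry of $xST_p(G)S\tilde x^*$ is a sum of boundedly many forms $\sum_kc_kh_k$, in which $c$ is a convolution of two sequences satisfying these bounds. Young's inequality gives $u\lesssim\mu$, $v\lesssim\mu^{3/2}$ and $w\lesssim\mu^2$. The entry is a trigonometric polynomial in $\lambda$ of degree less than $p$, so (A.4) applies to its supremum. Since $d\rho=\mu^{-2}d\mu$, the second term of $Z$ has expectation at most a constant times
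$$\varepsilon\int_1^p\Big(\frac{\mu^{3/2}}{\sqrt p}+\frac{\mu^2}p+\frac\mu\ell\Big)\frac{d\mu}{\mu^2}\le4\varepsilon.\qquad∎$$

The next lemma is deterministic.

**Lemma A.2.** *For $s\in\mathbb C$ with $|s|Z\le c_0/2$, the matrix $T_{p+1}(F+sG)$ is invertible. The first block column $a^{(s)}$ of its inverse satisfies $\|a^{(s)}\|_\infty\lesssim1$.*

*Proof.* Write $\Gamma=T_{p+1}(F+sG)$ and $T=T_p(F+sG)$. By (A.3), both have bounded norm and Hermitian part at least $c_0I/2$. Their inverses are therefore bounded, and also have Hermitian part bounded below by a positive constant.

**A factorization.** Let $a$ and $b$ be the first and last block columns of $\Gamma^{-1}$. Let $\tilde a$ and $\tilde b$ be its first and last block rows, multiplied on the left by $a_0^{-1}$ and $b_p^{-1}$ respectively. Deleting the first block row and column of $\Gamma$ leaves $T$, and so does deleting the last. Block inversion thus gives
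$$\Gamma^{-1}=\operatorname{diag}(0,T^{-1})+a\tilde a=\operatorname{diag}(T^{-1},0)+b\tilde b .$$
Hence
$$\operatorname{diag}(T^{-1},0)-\operatorname{diag}(0,T^{-1})=\begin{pmatrix}a&b\end{pmatrix}\begin{pmatrix}\tilde a\\-\tilde b\end{pmatrix}.\tag{A.5}$$

Fix $\lambda$. Let $R(\rho)$ have the two block rows
$$R_+=(\rho^je^{ij\lambda}I)_{j=0}^p,\qquad R_-=(\rho^{p-j}e^{ij\lambda}I)_{j=0}^p .$$
The first and last $p$ blocks of $R_+$ are $e_+$ and $\rho e^{i\lambda}e_+$. Those of $R_-$ are $\rho e_-$ and $e^{i\lambda}e_-$. Define the square matrices
$$M(\rho)=R(\rho)\begin{pmatrix}a&b\end{pmatrix},\qquad N(\sigma)=\begin{pmatrix}\tilde a\\-\tilde b\end{pmatrix}R(\sigma)^*.$$
For signs $\alpha,\beta$, put $\kappa_{\alpha\beta}=e_\alpha(\rho)T^{-1}e_\beta(\sigma)^*$. Multiplying (A.5) by $R(\rho)$ and $R(\sigma)^*$ gives
$$M(\rho)N(\sigma)=\begin{pmatrix}(1-\rho\sigma)\kappa_{++}&(\sigma-\rho)\kappa_{+-}\\(\rho-\sigma)\kappa_{-+}&(\rho\sigma-1)\kappa_{--}\end{pmatrix}.\tag{A.6}$$

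**The differential equation.** Put $K(\rho)=M(\rho)N(\rho)$ and $L_s(\rho)=M'(\rho)N(\rho)$. By (A.6), $K$ is block diagonal. For $\rho\le\rho_*$,
$$(1-\rho^2)e_\pm e_\pm^*=(1-\rho^{2p})I\succeq I/2 .$$
The lower bound on the Hermitian part of $T^{-1}$ now gives $|K^{-1}|\lesssim1$. So $M$ and $N$ are invertible, $N^{-1}=K^{-1}M$, and
$$M'=L_sK^{-1}M,\qquad|M(0)|\lesssim1.\tag{A.7}$$
We claim that, uniformly in $\lambda$ and $s$,
$$\int_0^{\rho_*}|L_s|\,d\rho\lesssim1.\tag{A.8}$$

**The unperturbed matrix.** When $s=0$, (5.1) bounds the $\ell^1$ norms of $a,b,\tilde a,\tilde b$. Each function $\rho^j$ has total variation at most one on $[0,1]$, and $(1-\rho)j\rho^{j-1}\le1$. Hence
$$|N|+(1-\rho)|N'|+\int_0^1|M'|\,d\rho\lesssim1\qquad(s=0).\tag{A.9}$$
This proves (A.8) for $s=0$.

For $x\in\mathcal E$, let $P_x(\theta)$ be the polynomial given by the block column $Sx^*$. Take $s=0$ in (A.5), and multiply by $(e^{ij\theta}I)_{j=0}^p$ on the left and by $R(\rho)^*$ on the right. This gives
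$$\Big((1-\rho e^{i(\theta-\lambda)})P_{e_+}(\theta),\ \ (\rho-e^{i(\theta-\lambda)})P_{e_-}(\theta)\Big)=\big(a(\theta),\,b(\theta)\big)N(\rho).$$
The two scalar factors have the same modulus, which is at least $1-\rho$. This identity, its derivative in $\rho$, and (A.9) show that for all $x\in\mathcal E$,
$$|P_x(\theta)|\lesssim|1-\rho e^{i(\theta-\lambda)}|^{-1}\lesssim(\mu^{-1}+|\theta-\lambda|)^{-1}.\tag{A.10}$$
Here $\mu=1/(1-\rho)$, and distance is measured on the circle.

**The perturbation.** For any $s$, differentiating (A.6) shows that each block of $L_s$ is a combination of at most two terms $xT^{-1}\tilde x^*$ with $x,\tilde x\in\mathcal E$. The coefficients are bounded by $2$ and do not depend on $s$. With $E=T_p(G)$ we have
$$T^{-1}=S-sSES+s^2SET^{-1}ES .$$
Since $S$ and $E$ are Hermitian,
$$|L_s-L_0|\lesssim|s|\max_{x,\tilde x\in\mathcal E}|xSES\tilde x^*|+|s|^2\max_{x\in\mathcal E}|ESx^*|^2.\tag{A.11}$$
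The first term has integral at most $|s|Z$.

For the second, cover the circle by consecutive arcs of length $2\pi\ell/q$, moving away from $\lambda$ in both directions. Bessel's inequality, (A.3) and (A.10) give
$$|ESx^*|^2\lesssim\int|G|^2|P_x|^2\lesssim\frac{Z^2}p\sum_{j\ge0}\Big(\frac1\mu+\frac{j\ell}p\Big)^{-2}\lesssim Z^2\Big(\frac{\mu^2}p+\frac\mu\ell\Big).$$
Now $\int_0^{\rho_*}\mu^2d\rho\le p$ and $\int_0^{\rho_*}\mu\,d\rho\le\ell$. So the second term of (A.11) has integral $O(|s|^2Z^2)$, which proves (A.8).

Gronwall's inequality in (A.7) yields $|M(\rho_*)|\lesssim1$ for every $\lambda$. The upper left block of $M(\rho_*)$ is the value of $\sum_ja_jz^j$ at $z=\rho_*e^{i\lambda}$. This polynomial has degree at most $p$. By the maximum principle applied to its reversal, its supremum on $|z|=1$ is at most $\rho_*^{-p}\le4$ times its supremum on $|z|=\rho_*$. ∎

**Proof of Proposition 3.2.** For each $\lambda$, Lemma A.2 shows that $s\mapsto a^{(s)}(\lambda)$ is analytic and uniformly bounded on a disc of radius $c_0/(2Z)$. Apply Cauchy's estimates and take the upper left corner. On the event $Z\le c_0/4$, the Gram matrix is positive definite and
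$$\|\dot U\|_\infty\lesssim Z,\qquad\|\hat U-U-\dot U\|_\infty\lesssim Z^2,\tag{A.12}$$
where
$$\dot U=-T_{p+1}(f)^{-1}T_{p+1}(g)U .$$
The function $y$ does not enter $\dot U$, because $F$ is block diagonal.

The bounds (A.12) also hold for the zeroth coefficients, which are averages over $\lambda$. When $Z$ is below a small constant, Taylor expansion of (2.1) gives
$$\|\hat f-f_p\|_\infty\lesssim Z,\qquad\|\hat f-f_p-\Lambda\|_\infty\lesssim Z^2,\tag{A.13}$$
where, with $A=UU_0^{-1}$,
$$\Lambda=-f_p\big(\dot UA^*+A\dot U^*-A\dot U_0A^*\big)f_p .$$
Together with Lemma A.1, this proves (3.4).

**Identification of the linear term.** Put $g_+(\lambda)=\sum_{k=0}^pg_ke^{ik\lambda}$ and $V=\dot U+f_p^{-1}g_+U$. Since $UA^*=f_p^{-1}$ and $g_++g_+^*=g+g_0$,
$$\Lambda-g=g_0-f_p\big(VA^*+AV^*-A\dot U_0A^*\big)f_p.\tag{A.14}$$

The entries of $V(\lambda)$ are linear forms in the entries of $(g_k)$. By (5.1), their coefficients are bounded. We show that the coefficient sequences have $\ell^2$ norm $O(\sqrt p\,\varpi_p)$, uniformly in $\lambda$. Write
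$$-\dot U(\lambda)=\sum_{j,k=0}^p\alpha_jg_{j-k}U_k,\qquad(\alpha_j)_j=(e^{ij\lambda}I)_j\,T_{p+1}(f)^{-1},$$
and let $\alpha_j^\circ=e^{ij\lambda}f(\lambda)^{-1}$. The $k$th block of $(\alpha-\alpha^\circ)T_{p+1}(f)$ is
$$e^{ik\lambda}f(\lambda)^{-1}\sum_{h\notin[-k,p-k]}\gamma_he^{ih\lambda}.$$
A given $h$ occurs for at most $\min(|h|,p+1)$ values of $k$. Minkowski's inequality therefore gives $|\alpha-\alpha^\circ|_2\lesssim\sqrt p\,\varpi_p$. By Section A.2, the same bound holds with $f_p^{-1}$ in place of $f^{-1}$.

Since $|U|_1\lesssim1$, we may replace $-\dot U(\lambda)$, up to coefficients of the claimed size, by
$$f_p(\lambda)^{-1}\sum_{k=0}^p\Big(\sum_{h=-k}^{p-k}g_he^{ih\lambda}\Big)U_ke^{ik\lambda}.$$
Changing the inner range to $[0,p]$ alters $2k$ terms and produces $f_p^{-1}g_+U$. The cost in $\ell^2$ is at most a constant times $\sum_{k\le p}\tau_k\sqrt k\le\sqrt p\,\varpi_p$. This proves the claim.

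The function $V$ is a trigonometric polynomial of degree at most $3p$. Applying (3.1) on a grid, and (3.2) at a point, gives
$$\mathbb E\|V\|_\infty\lesssim\varpi_p\varepsilon+\varepsilon^2+\frac{\ell^2}{\sqrt n},\qquad\mathbb E|V(\lambda)|\lesssim\varpi_p\sqrt{\frac pn}+\frac pn .$$
The forms $\dot U_0$ and $g_0$ have coefficients of bounded $\ell^1$ norm. By (3.2) and $\varpi_p\gtrsim p^{-1/2}$, they satisfy the second bound too. Now (A.13) and (A.14) prove (3.5) and (3.6). ∎

### A.4 Proof of Theorem 3.3

The condition $p\log^2p=o(n)$ says that $\varepsilon^2=o(\sqrt{p/n})$. So the first assertion follows from (3.6).

The dependence measure of $b^\top X_t$ at lag $k$ is at most $|b|\sum_{j\le k}|B_j|\delta(k-j)$, which is summable. Also $\|\mathbb Eg\|_\infty\lesssim p/n$. Lemma A.6 applied to $b^\top X_t$ gives (3.7). ∎

### A.5 Proofs of Theorem 4.2 and Corollary 4.3

**Proof of Theorem 4.2.** Consistency follows from (3.4) and Proposition 4.1. For the lower bounds we use the standard second moment comparison with a mixture (Ingster and Suslina, 2003). Here $f=f_p=1$. Suppose first that $\varepsilon\le1$, so that $p/n\to0$.

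Put $\nu=\lfloor n/(8p)\rfloor$. For $1\le j\le p$, let $\Pi_j$ be the orthogonal projection of $\mathbb R^n$ onto the sines and cosines with frequencies $2\pi h/n$, $(j-1)\nu<h\le j\nu$. These projections have rank $2\nu$ and are mutually orthogonal. With $\lambda_j=2\pi j\nu/n$ and unobserved values set to zero, define
$$D_j=\frac1{n(p+1)}\sum_{t=1}^{n+p}\Big|\sum_{k=0}^pe^{ik\lambda_j}X_{t-k}\Big|^2=X^\top Q_jX,$$
where $X=(X_1,\dots,X_n)^\top$. The real symmetric matrix $Q_j$ is nonnegative, with trace one and norm at most $(p+1)/n$.

Every frequency $\omega$ in the $j$th band satisfies $|\omega-\lambda_j|\le\pi/(4p)$. Hence $|\sum_{k=0}^pe^{ik(\lambda_j-\omega)}|^2\ge(p+1)^2/2$. Keeping only the terms with $p<t\le n$, we obtain for large $n$
$$\operatorname{tr}(Q_j\Pi_j)\ge\frac{\nu(n-p)(p+1)}{2n^2}\ge\frac1{20}.$$

Let $\mathrm P_j=N(0,I+\eta\Pi_j)$ with $\eta=\varepsilon/2$. Under $\mathrm P_j$, the variable $D_j$ has mean at least $1+\varepsilon/40$ and variance at most $8(p+1)/n=o(\varepsilon^2)$. Thus $\mathrm P_j(D_j\ge1+\varepsilon/80)\to1$ uniformly in $j$.

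Under the white noise law $\mathrm P$, the likelihood ratios $d\mathrm P_j/d\mathrm P$ are independent. They have mean one and second moment
$$(1-\eta^2)^{-\nu}\le e^{2\nu\eta^2}\le e^{\ell/16}=o(p).$$
So the mixture $p^{-1}\sum_j\mathrm P_j$ is at total variation distance $o(1)$ from $\mathrm P$. Consequently,
$$\mathrm P\big(\max_jD_j\ge1+\varepsilon/80\big)\to1.\tag{A.15}$$

Each $D_j$ is an average of $1+g$ against a shifted Fejér kernel of degree $p$. The Yule–Walker estimator has Fourier coefficients $\hat\gamma_k$ for $|k|\le p$, so $D_j$ is the same average of $\hat f$. This proves (i) when $\varepsilon\le1$. When $\varepsilon>1$, use (A.15) at the largest order $p'\le p$ with $p'\lceil\log p'\rceil\le n$. The resulting $D_j$ are still averages of $\hat f$.

For (ii), white noise gives $U=1$ and $\dot U=-g_+$, so $\Lambda=g$ by (A.14). By Lemma A.1, Markov's inequality and (A.13), if $c_2$ is small then with probability at least $1/2$,
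$$\|\hat f-1-g\|_\infty\le C\varepsilon^2\le\varepsilon/160 .$$
By (A.15), $\|g\|_\infty\ge\varepsilon/80$ with probability tending to one. This proves (ii). ∎

**Proof of Corollary 4.3.** For every order $2\le k\le p$, the Gram matrix is a Schur complement in $T_{k+1}(F+G)$, with the same $G$. In the definition of $Z$, keep the window norm. Replace the second term by its maximum over $k$, where $\mathcal E$, $S$, $T_p(G)$ and $\rho_*$ are now formed with $k$ in place of $p$.

The classes in Lemma A.1 grow by a factor of at most $p$, so still $\mathbb EZ\lesssim\varepsilon$. The proof of Lemma A.2 applies at each order, with the radial integrals stopped at $1-1/k$. Therefore the first bound in (A.13) holds simultaneously for all orders between a fixed constant and $p$. Proposition 4.1 completes the proof. ∎

### A.6 Lemmas quoted from the literature

**Lemma A.3** (special case of Chernozhukov, Chetverikov and Kato, 2015, Lemma 8). *Let $\xi_1,\dots,\xi_N$ be independent and centered, with $\|\xi_i\|_4\le2$. Let $r\ge1$. For any set of at most $e^r$ vectors $a$ with $|a|_2\le v$ and $|a|_\infty\le u$,*
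$$\mathbb E\max_a\Big|\sum_ia_i\xi_i\Big|\lesssim v\sqrt r+urN^{1/4}.$$

**Lemma A.4** (special case of Giné, Latała and Zinn, 2000, Theorem 3.3). *Let the variables $\xi_i$ and $\eta_j$ be jointly independent, centered and bounded by $B$, with variances at most one. Let $(a_{ij})$ have entries bounded by $u$, and row and column Euclidean norms at most $v$. For $r\ge2$,*
$$\Big\|\sum_{i,j}a_{ij}\xi_i\eta_j\Big\|_r\lesssim\sqrt r\,\|a\|_{\mathrm F}+r\|a\|_{\mathrm{op}}+r^{3/2}Bv+r^2B^2u .$$

**Lemma A.5** (Baskakov, 1990). *If a matrix $(m_{jk})_{j,k\in\mathbb Z}$ satisfies $\sum_h\sup_j|m_{j,j+h}|<\infty$ and is invertible on $\ell^2(\mathbb Z)$, then its inverse satisfies the same summability condition.*

**Lemma A.6** (Liu and Wu, 2010, Theorem 2, with the rectangular kernel). *Consider a centered scalar causal series with four moments and summable $L^4$ dependence measures. If $p\to\infty$ and $p=o(n)$, then $\sqrt{n/p}\,\{g(\lambda)-\mathbb Eg(\lambda)\}$ converges to a centered normal law. Its variance is $2f(\lambda)^2$ for $0<\lambda<\pi$ and $4f(\lambda)^2$ for $\lambda\in\{0,\pi\}$.*
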